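\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Mapping class groups of Heegaard splittings]{Sharp distance bounds for mapping class groups of Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the mapping class group of a Heegaard splitting of Hempel distance at least three is finite and injects into the mapping class group of the 3-manifold. If the splitting has genus $k$ and distance at least $2k$ then the injection is an isomorphism. Neither bound can be lowered. In particular, for every $k \geq 2$ we construct a 3-manifold with a symmetry that carries a genus $k$ splitting of distance $2k-1$ to a non-isotopic one.
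\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, orientable 3-manifold. A \textit{Heegaard splitting} $(\Sigma, H^-, H^+)$ presents $M$ as the union of two handlebodies that meet along their common boundary $\Sigma$. Its \textit{mapping class group} $Mod(M,\Sigma)$ consists of the diffeomorphisms of $M$ that preserve $\Sigma$, up to isotopy through such maps. They are allowed to reverse orientation and to exchange the handlebodies. Forgetting $\Sigma$ defines a homomorphism $i : Mod(M,\Sigma) \rightarrow Mod(M)$.

A \textit{meridian} of a handlebody is an essential simple closed curve in its boundary that bounds a disk. The meridians of $H^\pm$ form the \textit{handlebody set} $\mathcal{H}^\pm$ in the curve complex $C(\Sigma)$, and the \textit{Hempel distance} $d(\Sigma)$ is the distance between $\mathcal{H}^-$ and $\mathcal{H}^+$. Our result is the following:

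\begin{Thm}
\label{mainthm}
Let $(\Sigma, H^-, H^+)$ be a Heegaard splitting of $M$ of genus $k \geq 2$.
\begin{enumerate}
\item If $d(\Sigma) \geq 3$ then $i$ is injective and $Mod(M,\Sigma)$ is finite.
\item If $d(\Sigma) \geq 2k$ then every genus $k$ Heegaard surface of $M$ is isotopic to $\Sigma$, and $i$ is an isomorphism.
\item For every $k \geq 2$ there is an example with $d(\Sigma) = 2k-1$ in which $i$ is not surjective.
\end{enumerate}
\end{Thm}

Johnson~\cite{medium}, improving on Namazi~\cite{namazi}, proved (1) for $d(\Sigma) \geq 4$ and asked about distance three. The question is recorded again by Iguchi and Koda~\cite{ik}. Finiteness has since been proved under additional hypotheses: for weakly keen splittings of distance at least three~\cite{ik}, for locally large strongly irreducible splittings~\cite{zq}, and under the double rectangle condition~\cite{kt}. The bound in (1) is optimal. There are distance two splittings induced by open books, for which rotation about the binding is an element of infinite order in the kernel of $i$; see~\cite{jr} and~\cite{medium}.

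For $d(\Sigma) > 2k$, part (2) is due to Scharlemann and Tomova~\cite{st}, and it is in this form that it appears in~\cite{medium}. For $k = 2$ it follows from work of Rubinstein, Berge and Scharlemann (see~\cite{bs}), and Berge~\cite{berge} found a manifold with two distinct genus two splittings of distance three. In~\cite{nonunique}, Johnson asked whether the Scharlemann--Tomova bound is sharp, and whether a manifold can have two splittings that both have distance greater than three. Theorem~\ref{mainthm} finds the exact bound for splittings of equal genus and answers the second question:

\begin{Coro}
\label{twocoro}
For every $k \geq 2$ there is a hyperbolic 3-manifold with two non-isotopic genus $k$ Heegaard surfaces, both of distance $2k-1$.
\end{Coro}

Part (1) also sharpens the application to the curve complex in~\cite{medium}:

\begin{Coro}
\label{complexcoro}
If $\Sigma$ has genus at least two and two handlebody sets in $C(\Sigma)$ are at distance at least three, then only finitely many automorphisms of $C(\Sigma)$ preserve both.
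\end{Coro}

Like~\cite{medium}, we follow the Rubinstein--Scharlemann graphic~\cite{rs} of two sweep-outs through an isotopy. Johnson's spanning condition can fail at distance three, so we track instead the region of the graphic where the two surfaces are parallel. This region has three kinds of sides. We show in Section~\ref{wallsect} that they can come together only if $d(\Sigma) \leq 2$, and in Section~\ref{degreesect} that otherwise the region cannot vanish. Section~\ref{levelsect} analyzes the case of equality in the saddle count of~\cite{hartshorn},~\cite{st} and~\cite{li}. The examples are built in Section~\ref{zigzagsect} from a link diagram that is in bridge position both horizontally and vertically, and are studied in Section~\ref{twistsect}. Section~\ref{mainsect} assembles the proofs.

\section{Sweep-outs}
\label{sweepsect}

Choose spines $K^\pm$ for $H^\pm$, with smooth edges, and identify their complement with $\Sigma \times (-1,1)$ so that $\Sigma = \Sigma \times \{0\}$. The second coordinate extends to a \textit{sweep-out} $f : M \rightarrow [-1,1]$ with $f^{-1}(\pm 1) = K^\pm$. We write $\Sigma_t = f^{-1}(t)$, $H^-_t = f^{-1}([-1,t])$ and $H^+_t = f^{-1}([t,1])$.

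A loop in a surface is \textit{trivial} if it bounds a disk there. A subset of a surface is \textit{inessential} if every loop in it is null-homotopic in the surface. Two curves \textit{cross} if they cannot be isotoped to be disjoint. By Dehn's Lemma, an essential simple closed curve in the boundary of a handlebody is a meridian as soon as it is null-homotopic in the handlebody. An automorphism of a handlebody is determined up to isotopy by its restriction to the boundary.

We will use three known results.

\begin{Lem}[\cite{hempel}, \cite{thompson}, geometrization, \cite{gmt}]
\label{hyplem}
If $d(\Sigma) \geq 3$ then $M$ is hyperbolic and $Mod(M)$ is finite.
\end{Lem}

\begin{Lem}[Borel; see \cite{cr}]
\label{borellem}
On a closed aspherical manifold whose fundamental group has trivial center, no non-trivial periodic homeomorphism is homotopic to the identity.
\end{Lem}

\begin{Lem}[Scharlemann \cite{nesting}]
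\label{nestlem}
If $d(\Sigma) \geq 2$ and an essential curve in $\Sigma$ bounds an embedded disk in $M$ transverse to $\Sigma$, then it is a meridian of $H^-$ or $H^+$.
\end{Lem}

Theorem~\ref{mainthm} will follow from the next three Lemmas, in which $k \geq 2$ is the genus of $\Sigma$.

\begin{Lem}
\label{kernellem}
Suppose $d(\Sigma) \geq 3$. If a diffeomorphism $\phi$ of $M$ preserves $H^-$ and $H^+$ and is isotopic to the identity, then $\phi|_\Sigma$ is homotopic to the identity of $\Sigma$.
\end{Lem}

\begin{Lem}
\label{uniquelem}
If $d(\Sigma) \geq 2k$ then every genus $k$ Heegaard surface is isotopic to $\Sigma$.
\end{Lem}

\begin{Lem}
\label{examplelem}
For every $k \geq 2$ there is a splitting with $d(\Sigma) \geq 2k-1$ such that a group of order four acts effectively on $M$, preserving orientation, while every finite group of orientation preserving elements of $Mod(M,\Sigma)$ has order at most two.
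\end{Lem}

These are proved in Sections~\ref{degreesect}, \ref{levelsect} and~\ref{twistsect}, respectively.

\section{Parallel surfaces and walls}
\label{wallsect}

A \textit{marked surface} is the image $S$ of $\Sigma$ under a diffeomorphism of $M$, together with the images of $H^\pm$ and the homotopy class of the inverse map $m : S \rightarrow \Sigma$. Let $S$ and $S'$ be transverse marked surfaces, with markings $m$, $m'$ and handlebodies $V^\pm$, $W^\pm$, respectively. Define
\begin{gather*}
L = S \cap S', \qquad X = V^- \cap W^+, \\
Y = S \cap W^-, \quad Y' = S' \cap V^+, \quad A = S \cap W^+, \quad A' = S' \cap V^-.
\end{gather*}
Thus $L$ divides $S$ into $Y$ and $A$, it divides $S'$ into $Y'$ and $A'$, and $\partial X = A \cup A'$.

\begin{Def}
The pair $(S,S')$ is \textit{parallel} if $Y$ and $Y'$ are inessential and there is a map $\rho : X \rightarrow \Sigma$ whose restrictions to $A$ and $A'$ are homotopic to the restrictions of $m$ and $m'$.
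\end{Def}

If $Y$ is inessential then one component $A^0$ of $A$ is the complement of a union of disks, and the other components lie in those disks. Let $T \subset A^0$ be a graph whose complement in $S$ is an open disk. Because $\Sigma$ is aspherical, $\rho|_A$ is homotopic to $m|_A$ if and only if $\rho|_T$ is homotopic to $m|_T$ and $\rho$ \textit{kills} $L$, that is, sends each loop of $L$ to a null-homotopic loop. The same holds for $A'$ and a graph $T' \subset A'$.

Near a tangency of $S$ and $S'$, choose coordinates in which $V^+ = \{z \geq 0\}$ and $S'$ is a graph $z = \zeta(x,y)$. The tangency is \textit{positive} if $W^+ = \{z \geq \zeta\}$ and \textit{negative} if $W^+ = \{z \leq \zeta\}$. In terms of $(x,y)$ we have
\[
\begin{array}{llll}
\text{positive:} & Y = \{\zeta \geq 0\}, & Y' = \{\zeta \geq 0\}, & X = \{\zeta \leq z \leq 0\}, \\
\text{negative:} & Y = \{\zeta \leq 0\}, & Y' = \{\zeta \geq 0\}, & X = \{z \leq \min(0,\zeta)\}.
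\end{array}
\]
A non-degenerate tangency has two \textit{resolutions}, given by slightly raising or lowering $\zeta$ inside a small ball. We call the one with the larger $Y$ \textit{upper} and the other \textit{lower}. The upper resolution has the larger $Y'$ at a positive tangency and the smaller $Y'$ at a negative one.

\begin{Lem}
\label{triviallem}
Suppose $S$ and $S'$ have a single, non-degenerate tangency. If one resolution is parallel, and $Y$ and $Y'$ are inessential in the other, then both are parallel.
\end{Lem}

\begin{proof}
We can choose $T$ and $T'$ outside the ball, so that they serve for both resolutions. It suffices to define $\rho$ on the new $X$ so that it is unchanged outside the ball and kills the new $L$.

At a negative tangency, a vertical homeomorphism supported in the ball identifies the old $X$ with the new one. One of $A$ and $A'$ shrinks, say $A$. The new loops then lie in the old $A$ and are trivial in $S$, so $\rho$ kills them. At a positive tangency where $X$ shrinks, we restrict $\rho$ and argue in the same way.

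At a positive tangency where $X$ grows, it gains a handle. We can extend $\rho$ over a 0-handle, and over a 2-handle because it is attached along a loop of $L$. If a 1-handle joins two loops of $L$, then any extension kills their band sum. If it splits one loop into two, we choose the extension to kill one of them, and then it also kills the other.
\end{proof}

A pair with a single, non-degenerate tangency is a \textit{wall} if exactly one resolution is parallel. A center tangency does not affect whether $Y$ or $Y'$ is inessential, so the tangency of a wall is a saddle.

If attaching a band makes $Y$ essential, then the band lies in $A^0$ and both of its ends are on the same loop of $\partial A^0$. Its core, closed up by an arc of that loop, is an essential curve that we call the \textit{band curve}. The two new loops of $L$ are isotopic to it. The same applies to $Y'$.

\begin{Lem}
\label{typeslem}
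Every wall has one of the following three types.
\begin{enumerate}
\item[$(0)$] The saddle is positive and the lower resolution is parallel. In the upper one $Y$ and $Y'$ are both essential, and the band curves $\alpha \subset S$, $\alpha' \subset S'$ satisfy $m(\alpha) = m'(\alpha')$ in $C(\Sigma)$.
\item[$(+)$] The saddle is negative and the lower resolution is parallel. In the upper one $Y$ is essential and $Y'$ is not, and the band curve in $S$ is a meridian of $V^+$.
\item[$(-)$] The saddle is negative and the upper resolution is parallel. In the lower one $Y'$ is essential and $Y$ is not, and the band curve in $S'$ is a meridian of $W^-$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Lemma~\ref{triviallem}, $Y$ or $Y'$ becomes essential as we leave the parallel resolution. The two cases are symmetric, so suppose $Y$ does. Work in the parallel resolution, and write the band curve as $b \cup l$, where $b$ is the core of the band and $l \subset L$. There is an arc $b' \subset S'$ lying vertically over or under $b$, and $b \cup b'$ bounds a vertical disk.

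If the saddle is positive, this disk lies in $X$ and $b' \subset A'$ is the core of the band added to $Y'$. Applying $\rho$ shows that $m(b \cup l)$ is homotopic to $m'(b' \cup l)$, which gives type $(0)$.

If the saddle is negative, the disk lies in $V^+$ and $b' \cup l \subset Y'$. Each component of $Y'$ is planar, and its boundary loops are trivial in $S$. Hence every loop in $Y'$ is null-homotopic in $V^+$, and so is $b \cup l$. Since $Y'$ shrinks, we have type $(+)$.
\end{proof}

The next Lemma is where distance three enters.

\begin{Lem}
\label{triplelem}
Suppose $S$ and $S'$ have at most three tangencies, all non-degenerate. If walls of all three types can be obtained by resolving all but one of the tangencies, then $d(\Sigma) \leq 2$.
\end{Lem}

\begin{proof}
By Lemma~\ref{triviallem} the choice of resolution at a center is irrelevant. Record a resolution of the saddles as $(\pi,\nu)$, where $\pi$ has an entry for each positive saddle, $\nu$ has one for each negative saddle, and entries $0$ and $1$ mean lower and upper. Then $Y$ increases with $\pi$ and $\nu$, while $Y'$ increases with $\pi$ and decreases with $\nu$.

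We claim that no $(\pi,\mathbf{1})$ is parallel. The wall of type $(+)$ gives a resolution $(\pi_0,\nu_0)$ with $Y$ essential and $Y'$ inessential, and the same is then true of $(\pi_0,\mathbf{1})$. If some $(\pi,\mathbf{1})$ were parallel, then $(\mathbf{0},\mathbf{1})$ would be parallel by Lemma~\ref{triviallem}. Raising entries one at a time from $(\mathbf{0},\mathbf{1})$ to $(\pi_0,\mathbf{1})$, we would cross a wall of type $(0)$, after which $Y'$ would be essential. This contradiction proves the claim. Symmetrically, no $(\pi,\mathbf{0})$ is parallel.

Now let $(\pi,\nu)$ be the parallel resolution of a wall of type $(0)$. Since $\nu$ is neither $\mathbf{0}$ nor $\mathbf{1}$, there are exactly two negative saddles, and $\nu$ is $(0,1)$ or $(1,0)$. Changing either entry gives $\mathbf{1}$ or $\mathbf{0}$. So this one parallel resolution is adjacent to walls of all three types.

In $S$, the bands for the walls of types $(0)$ and $(+)$ are disjoint and lie in $A^0$. Closing up their cores by chords of the disks of $S \setminus A^0$, we see that $\alpha$ meets a meridian of $V^+$ in at most one point. If they meet, then the boundary of a regular neighborhood of their union is a meridian disjoint from $\alpha$. In either case $m(\alpha)$ is within distance one of $\mathcal{H}^+$. The same argument in $S'$ puts $m'(\alpha')$ within distance one of $\mathcal{H}^-$. As $m(\alpha) = m'(\alpha')$, we have $d(\Sigma) \leq 2$.
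\end{proof}

\section{Degrees}
\label{degreesect}

Let $\phi$ be as in Lemma~\ref{kernellem}, and let $\Phi_r$ be an isotopy from the identity to $\phi$. By uniqueness of collars, we can assume that $\phi$ is a product on $\Sigma \times [-0.95, 0.95]$. To each point $(t,s,r)$ of $\Omega = (-1,1)^2 \times [0,1]$ we associate the marked surfaces
\[
S = \Sigma_t, \qquad S' = \Phi_r(\Sigma_s),
\]
with $V^\pm = H^\pm_t$ and $W^\pm = \Phi_r(H^\pm_s)$. By the multijet transversality theorem~\cite{gg}, a small perturbation of $\{\Phi_r\}$ arranges the following.
\begin{enumerate}
\item[(G1)] At each point of $\Omega$, the Milnor numbers of the tangencies add up to at most three. The points where the sum exceeds one lie in the smooth image of a manifold of dimension at most one.
\item[(G2)] For all $r$ and all $t,s \in [-1,1]$ with $|t| = 1$ or $|s| = 1$, the set $\Sigma_t \cap \Phi_r(\Sigma_s)$ is finite.
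\end{enumerate}
For (G1), note that tangencies with Milnor numbers $\mu_1,\dots,\mu_j$ impose $\sum \mu_i$ conditions on the three parameters. Condition (G2) is general position for a graph with respect to a surface or another graph. After the perturbation, for $r$ near $0$ or $1$, we have $|f \circ \Phi_r - f| < 1/10$, and $\Phi_r|_\Sigma$ is $C^1$-close to the identity or to $\phi|_\Sigma$, respectively.

Let $F_0$, $F_+$, $F_-$ be the closures, in the closed cube $\overline{\Omega}$, of the sets of walls of the three types. We enlarge them by the four sides of the cube:
\begin{gather*}
E_+ = F_+ \cup \{t = 1\}, \qquad E_- = F_- \cup \{s = -1\}, \\
E_0 = F_0 \cup \{t = -1\} \cup \{s = 1\}.
\end{gather*}

\begin{Lem}
\label{coverlem}
The set $E_+ \cap E_-$ is disjoint from $E_0$. It meets the faces $r = 0$ and $r = 1$ only in the corners $(1,-1,0)$ and $(1,-1,1)$.
\end{Lem}

\begin{proof}
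First consider a point of $\Omega$. If its tangencies are non-degenerate then each nearby wall is isotopic to a partial resolution, and Lemma~\ref{triplelem} shows that the three types do not all accumulate there. Otherwise, by (G1), there is either a single tangency, or a cusp $\zeta = \pm y^2 + x^3$ together with one non-degenerate tangency. Around a cusp there is a disk whose boundary meets $Y$ in one arc. No change inside this disk affects whether $Y$ is inessential, and likewise for $Y'$. So by Lemma~\ref{triviallem} no wall has its saddle near the cusp. Thus the saddles of all nearby walls have the same sign, and again one type is missing.

Next consider the sides. By (G2), near a point with $t = \pm 1$ every loop of $L$ lies in a small ball in $H^\pm_0$, so it is null-homotopic in $V^\pm$. Similarly, near $s = \pm 1$ every loop is null-homotopic in $W^\pm$. No curve is a meridian of both handlebodies, so Lemma~\ref{typeslem} shows that $F_+$ misses the side $t = -1$, that $F_-$ misses the side $s = 1$, and that $F_0$ misses the edge $t = 1$, $s = -1$. Near a point with $t = 1$ and $|s| < 1$, the set $Y'$ lies in small disks, so $F_-$ misses such points. Likewise $F_+$ misses the points with $s = -1$ and $|t| < 1$. Hence $E_+ \cap E_-$ meets the sides only in the edge $t = 1$, $s = -1$, which is disjoint from $E_0$.

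Finally let $r$ be near $0$ or $1$. If $S$ meets $S'$ then $|t - s| < 1/10$. When $t > -1/4$, the surface $S$ therefore lies in $\Phi_r(H^+_{-1/2})$, which deformation retracts to $W^+$. A wall of type $(-)$ would give a meridian of $W^-$ that is trivial in $S$, hence null-homotopic in $W^+$. This is impossible. When $t < 1/4$, the surface $S'$ lies in $H^-_{1/2}$, and type $(+)$ is excluded in the same way. So $F_+ \cap F_-$ contains no point of $\Omega$ with $r = 0$ or $r = 1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{kernellem}]
Suppose $\phi|_\Sigma$ is not homotopic to the identity. By (G1), two transverse points in a component of $\Omega \setminus (F_0 \cup F_+ \cup F_-)$ can be joined by a path in that component that passes through finitely many single, non-degenerate tangencies. None of these is a wall, so either both points are parallel or neither is. Let $P$ be the union of the components whose transverse points are parallel. Its frontier $\partial P$ in $\mathbf{R}^2 \times [0,1]$ is contained in $E_0 \cup E_+ \cup E_-$.

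Near the two corners of Lemma~\ref{coverlem}, the sets $Y$ and $Y'$ are empty and $X$ is a product region between $S$ and $S'$. The two markings agree across this product near $(1,-1,0)$, and they differ by $\phi|_\Sigma$ near $(1,-1,1)$. Hence $P$ contains all points of $\Omega$ near the first corner and none near the second.

On the open set $O = (\mathbf{R}^2 \times [0,1]) \setminus E_0$, define
\[
u_1(x) = \mathrm{dist}(x,E_+) - \mathrm{dist}(x,E_-), \qquad u_2(x) = \pm\, \mathrm{dist}(x,\partial P),
\]
with the positive sign when $x \in P$. The map $u = (u_1,u_2)$ is continuous, and by Lemma~\ref{coverlem} its zero set is the compact set $\partial P \cap E_+ \cap E_-$. Therefore the Brouwer degree of $u$ at the origin is defined on each slice $O \cap (\mathbf{R}^2 \times \{r\})$, and it is locally constant in $r$.

At $r = 1$ there are no zeros, so the degree is $0$. At $r = 0$ the only zero is the corner. On a small circle around it, $u_2$ is positive on the open arc inside the square and negative on the complementary open arc. The function $u_1$ has opposite signs at the two endpoints. So the degree is $\pm 1$, a contradiction.
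\end{proof}

\section{Levels}
\label{levelsect}

Throughout this section $d = d(\Sigma) \geq 2k$, and $\Sigma'$ is a genus $k$ Heegaard surface that is not isotopic to $\Sigma$. We will derive a contradiction.

Sweep out $M$ by copies $S'_s$ of $\Sigma'$, bounding handlebodies $W^\pm_s$. In general position, the spines of the two sweep-outs are disjoint, and each spine meets each level surface of the other sweep-out in a finite set. Choose $s_0 < 1$ so that $\Sigma_t \cap W^-_{-s_0}$ and $\Sigma_t \cap W^+_{s_0}$ are inessential for all $t$. As in the proof of Lemma~\ref{coverlem}, we can then choose $t_0 < 1$ so that for $|s| \leq s_0$ every loop of $\Sigma_{\pm t_0} \cap S'_s$ is null-homotopic in $H^\pm_{\pm t_0}$.

By Cerf theory~\cite{cerf}, we can assume that for all but finitely many $s \in [-s_0,s_0]$ the critical points of $f|_{S'_s}$ with values in $[-t_0,t_0]$ are non-degenerate, with distinct values other than $\pm t_0$. At each exceptional $s$, exactly one of three events occurs: a birth or death, a critical value passing through $\pm t_0$, or two critical values crossing.

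For a non-exceptional $s$, choose one $t$ in each interval of regular values in $[-t_0,t_0]$. The resulting sequence of \textit{levels} $\Sigma_t$ is the \textit{row} at $s$. We identify each level with $\Sigma$, and color it black in $W^-_s$ and white in $W^+_s$. Then we erase the trivial loops of intersection, recoloring the disks that they bound. Let $\chi(\ell)$ be the Euler characteristic of the black part of a level $\ell$. It has the same parity as the number of essential loops.

A level with no essential loops is \textit{solid}. It is either white, with $\chi = 0$, or black, with $\chi = 2-2k$. (These are the ``mostly above'' and ``mostly below'' conditions of~\cite{stabs}.) A level is \textit{labeled} $\pm$ if it contains a meridian of $H^\pm$, and it is \textit{plain} if it is neither solid nor labeled. Loops in the same or consecutive levels can be made disjoint in $\Sigma$, so opposite labels never occur on the same or consecutive levels. The first level of a row is solid or labeled $-$, and the last is solid or labeled $+$.

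\begin{Lem}
\label{spanlem}
No row has both a white level and a black level.
\end{Lem}

\begin{proof}
This is the spanning argument of~\cite{stabs} and~\cite{medium}. Compress $S'_s$ along its loops in the two levels, innermost first. The result separates the two levels, so one of its components separates the ends of the product between them. Any such surface has genus at least $k$. Hence all the compressions were trivial, and this component is incompressible in the product. It is therefore isotopic to $\Sigma$. As $M$ is irreducible, it is also isotopic to $\Sigma'$, contrary to assumption.
\end{proof}

The step between two consecutive levels is a \textit{jump} if its critical point is a saddle whose three adjacent loops are all essential in $\Sigma$. At a jump a pair of pants changes color, and $\chi$ changes by one. At any other step the essential loops change only by isotopy or by the insertion or deletion of a parallel pair, and $\chi$ is unchanged. In particular, a level next to a solid level has the same $\chi$. By Lemma~\ref{nestlem}, the essential loops of a plain level are also essential in $S'_s$. So a row has at most $2k-2$ jumps between plain levels.

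A \textit{run} is a maximal sequence of consecutive plain levels. It is \textit{full} if the two levels adjacent to it have opposite labels. Any sequence of consecutive non-solid levels that joins opposite labels contains a full run.

\begin{Lem}
\label{runlem}
A full run contains exactly $2k-2$ jumps. Along it $\chi$ takes exactly two values, which are consecutive integers, and the first and last levels take the even one.
\end{Lem}

\begin{proof}
Say the run follows the label $-$. For an essential loop $c$ in the run, let $\delta(c)$ be the smaller of $d-1$ and the distance from $c$ to $\mathcal{H}^-$. Then $\delta = 1$ on the first level and $\delta = d-1$ on the last, so $\delta$ takes all the values $1,\dots,d-1$.

Compress $S'_s$ along all the loops of the run that are trivial in $\Sigma$, innermost first. Let $g_1,\dots,g_u$ be the genera of the resulting components that contain essential loops of the run. By Lemma~\ref{nestlem}, these loops remain essential in those components. Thus $g_j \geq 1$ and $\sum g_j \leq k$.

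The essential loops cut these components into pieces of three kinds: annuli between consecutive levels, one pair of pants for each jump, and pieces below the first level or above the last. The function $\delta$ is constant on the boundary of each piece, except that it may take two consecutive values on a pair of pants. The $j$th component contains at most $2g_j - 2$ of the pants, so $\delta$ takes at most $2g_j - 1$ values on it. Therefore
\[
2k - 1 \leq d - 1 \leq \sum_{j=1}^u (2g_j - 1) \leq 2k - u.
\]
Equality holds throughout. So there is one component, it has genus $k$, there are $2k-2$ jumps, and their pants carry different pairs $\{j,j+1\}$ of values of $\delta$. The remaining pieces have Euler characteristic zero, so they are annuli. Those below the first level pair up its essential loops, which shows that $\chi$ is even there.

It remains to show that successive jumps change $\chi$ in opposite directions. Erase pairs of parallel loops from each level, recoloring the annuli between them, until none remain. The resulting coloring does not change between jumps, up to isotopy. If two successive jumps both turned their pants black, the first pair of pants would lie in the black part of this coloring and the second in the white part. They would then be disjoint in $\Sigma$. But $\delta$ takes values that differ by at least two on their boundaries, so this is impossible. The same applies to white.
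\end{proof}

\begin{proof}[Proof of Lemma~\ref{uniquelem}]
By Lemma~\ref{runlem} and the bound on jumps, a row has at most one full run. If it has one, let $e$ be the even value of $\chi$ on that run. Otherwise the row has a solid level, and we let $e$ be the value of $\chi$ there. This is well defined by Lemma~\ref{spanlem}. We have $e = 0$ at $-s_0$ and $e = 2-2k$ at $s_0$. We will obtain a contradiction by showing that no event changes $e$.

A birth or death only inserts or deletes copies of an existing level. A critical value passing through $\pm t_0$ adds or removes a level at one end of the row. The old and new end levels are not plain, so the runs are unaffected, and one row contains the other. In both cases $e$ is unchanged.

When two critical values cross, one interior level $\ell$ of the row $R$ is replaced by a level $\ell'$, giving a row $R'$. If neither row has a full run, then $e$ can change only if $\ell$ and $\ell'$ are solid of opposite colors. This is impossible, since they have a common neighbor. So we can assume that $R$ has a full run $U$. If $\ell$ is neither in $U$ nor adjacent to it, there is nothing to prove. Three cases remain.

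Suppose $\ell'$ is solid. Then $R'$ has no full run, because this would be a second full run of $R$. So $e(R') = \chi(\ell')$. This number is even, and it is the value of $\chi$ on a neighbor of $\ell$ in $U$. Hence it equals $e(R)$.

Suppose $\ell'$ is not solid and $\ell$ is in $U$. Then $R'$ has a full run between the two labeled levels adjacent to $U$. Its first and last levels are distinct, so one of them belongs to $U$, and $e(R') = e(R)$.

Finally, suppose $\ell'$ is not solid and $\ell$ is adjacent to $U$, say with label $-$. If $\ell'$ is labeled $-$ then $U$ is still full. It cannot be labeled $+$, since a loop in the neighboring level of $U$ would then give $d \leq 2$. So assume $\ell'$ is plain. Then $U$ extends to a run $U'$ of $R'$. All the available jumps are already in $U$, so $\chi = e(R)$ on the added levels. Consider the level adjacent to the new end of $U'$. If it is labeled $-$, then $U'$ is full and $e(R') = e(R)$. If it is solid, then it has $\chi = e(R)$, and $R'$ has no full run because no jumps are left for one. Again $e(R') = e(R)$. It cannot be labeled $+$, for then $R$ would have a second full run between this level and $\ell$.
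\end{proof}

\section{Zigzags}
\label{zigzagsect}

Fix $k \geq 2$ and let $n = 2k-1$. In the $(t,s)$-plane, define
\[
p_j = \begin{cases} (j + \frac12,\, n+1) & j \text{ even}, \\ (j + \frac12,\, 0) & j \text{ odd}, \end{cases} \qquad 0 \leq j \leq n.
\]
Let $v$ be the zigzag through these points, with edges $v_1,\dots,v_n$. Let $h$, with edges $h_1,\dots,h_n$, be its \textit{mirror image} under the reflection $(t,s) \mapsto (s,t)$. Each $v_i$ crosses each $h_j$ once. Close up $v \cup h$ by two short segments, joining $p_0$ to the mirror image of $p_n$, and $p_n$ to the mirror image of $p_0$. The regions just inside the $2n-2$ turning points of $v$ and $h$, and the two regions just inside the short segments, will be called \textit{tips}.

When $i \equiv j$ (mod $2$), the slopes of $v_i$ and $h_j$ have the same sign. Except at the four crossings with $i,j \in \{1,n\}$, replace each such crossing by three, creating two small \textit{bigons}. We do this symmetrically and keep both strands monotone in $t$ and in $s$. At the crossing of $v_2$ and $h_2$, each bigon is its own mirror image. Finally, surround the picture by a large symmetric circle, and let $v$ pass over $h$ at every crossing.

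Regard $S^3$ as $D \times S^1$, for a still larger disk $D$, with the circles over $\partial D$ collapsed to points. Let $\Lambda$ be a link with the above diagram, lying near $D \times \{0\}$. We can take $\Lambda$ to be invariant under the orientation preserving involution $\sigma(t,s,\theta) = (s,t,-\theta)$. Let $M_0$ be the double cover of $S^3$ branched over $\Lambda$.

For $0 < t < n+1$, the sphere at height $t$ is a bridge sphere that meets $\Lambda$ in $2k+2$ points. We number them so that $0$ and $2k+1$ are on the large circle, $1,\dots,n$ are on $h_1,\dots,h_n$, and $2k$ is on $v$ or a short segment. For small $t$ they occur in numerical order from bottom to top. The bridges on the left join $0$ to $2k+1$, and $2j-1$ to $2j$ for $1 \leq j \leq k$. These spheres lift to parallel genus $k$ Heegaard surfaces in $M_0$, which we identify with one surface $\Sigma$.

For small $t$, let $c_j$ be the circle fiber that separates $0,\dots,j$ from the other points. Let $b$ be an arc from $0$ to $2k$ that passes over $1,\dots,n$, crossing each $c_j$ once. For $1 \leq j \leq n$, let $c'_j$ be the boundary of a regular neighborhood of the union of $b$ with the disk bounded by $c_{j-1}$ that contains $0$. Since $v$ always passes over $h$, a fiber at any height that has the points $0,\dots,j$ below it is isotopic to $c_j$. A fiber that has $0,\dots,j-1$ and $2k$ below it is isotopic to $c'_j$.

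We use the same letters for the preimages in $\Sigma$. For even $j$, each of $c_j$ and $c'_j$ is one separating curve. For odd $j$ each consists of two curves, which are parallel when $j$ is $1$ or $n$, and in that case we count them as one. The following facts can be read off from the sphere.
\begin{enumerate}
\item[(a)] The curves of $c_1,\dots,c_n$ form a pants decomposition, and $c_2$ is a meridian of the left handlebody. The curve $c'_2$ bounds a one-holed torus containing $c'_1$.
\item[(b)] If $i \leq j$ then each curve of $c'_i$ crosses each curve of $c_j$.
\item[(c)] For $j \geq 2$, the boundary of a regular neighborhood of $c_j \cup c'_j$, in minimal position, contains $c_{j-1}$.
\end{enumerate}
For (b) and (c), note that in the sphere $c'_i$ and $c_j$ meet twice, and each of the four complementary regions contains a branch point. The preimages therefore form no bigons. When $i$ and $j$ are odd, the region containing $0,\dots,i-1$ lifts to a region whose boundary is a quadrilateral with one side on each of the four lifts.

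Choose a point in each tip and each bigon, symmetrically, placing the points of the tips near the turning points. For each such region $R$, choose an integer $N_R$, with equal integers for mirror image regions. Perform $1/N_R$ surgery on each component of the preimage in $M_0$ of the fiber over the chosen point, using the framing lifted from $D \times S^1$. Call the result $M$.

The lifts of the identity and of $\sigma$ form a group of order four. It preserves the orientation of $M_0$, the surgery link and the surgery slopes. So its action extends over the surgery solid tori, giving the action on $M$ required by Lemma~\ref{examplelem}.

Each surgery curve lies in a level surface and has the surface framing, so each surgery changes the gluing by a power of a Dehn twist. Thus the level surface at small $t$ gives a Heegaard splitting $(\Sigma,H^-,H^+)$ of $M$. In order of increasing $t$, the twisting curves form the following list of \textit{entries}:
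\[
\begin{array}{ll}
\text{tips on the left:} & c_1 \cup c_3 \cup \dots \cup c_n \\
v_1\text{:} & c'_{n-2}, c_{n-2}, \dots, c'_3, c_3; \ \text{then the tip } c'_1 \\
v_i,\ i \text{ even:} & c_2, c'_2, \dots, c_{n-1}, c'_{n-1}; \ \text{then the tip } c_n \\
v_i,\ i \text{ odd},\ 1 < i < n\text{:} & c'_n, c_n, \dots, c'_1, c_1; \ \text{then the tip } c'_1 \\
v_n\text{:} & c'_{n-2}, c_{n-2}, \dots, c'_3, c_3 \\
\text{tips on the right:} & c'_1 \cup c'_3 \cup \dots \cup c'_n.
\end{array}
\]
The middle lines alternate for $i = 2,\dots,n-1$, and subscripts within a line change in steps of two. The entries are alternately primed and unprimed. Apart from the first and last entries, (b) shows that each curve of an entry crosses each curve of the next.

List the individual curves in this order as $a_1,\dots,a_p$. The exponent $N_q$ of the twist about $a_q$ is $N_R$, or $2N_R$ when two parallel curves are counted as one, up to a global choice of sign. Define
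\[
w_q = T_{a_1}^{N_1} \cdots T_{a_q}^{N_q}, \qquad \gamma_q = w_{q-1}(a_q) = w_q(a_q).
\]
Then $\mathcal{H}^-$ is the left handlebody set of $M_0$, and $\mathcal{H}^+$ is the image under $w_p$ of the right one. Two consecutive entries are carried to their curves $\gamma_q$ by a single homeomorphism, so they cross in the same way afterwards. The \textit{chain} consists of the curves $\gamma_q$ from the tip after $v_1$ to the tip after $v_{n-1}$, inclusive. It contains $n-1$ tips, each of which is a single curve.

\begin{Lem}
\label{filllem}
No essential curve is disjoint from two successive tips of the chain and from all the $\gamma_q$ between them.
\end{Lem}

\begin{proof}
Suppose $u$ is disjoint from $\gamma_q,\dots,\gamma_{q'}$. Since $w_r = T_{\gamma_r}^{N_r} w_{r-1}$, induction on $r$ shows that $w_{q-1}^{-1}(u)$ is disjoint from $a_q,\dots,a_{q'}$. Between successive tips, inclusive, these curves contain $c'_1$ and $c_n$, and they contain $c_j$ and $c'_j$ for all $j$ of one parity. By (c), the curve $w_{q-1}^{-1}(u)$ is disjoint from every $c_j$. By (a) it is then one of the pants curves, and by (b) it crosses $c'_1$. This is a contradiction.
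\end{proof}

A curve is \textit{disk-busting} for a handlebody if it crosses every meridian.

\begin{Lem}
\label{bustlem}
The signs of the $N_R$ can be chosen so that, whenever all $|N_R| \geq 2$, the first curve of the chain is disk-busting for $H^-$ and the last is disk-busting for $H^+$.
\end{Lem}

\begin{proof}
The bridge disk for the arc from $2j-1$ to $2j$ lifts to a meridian disk $B_j$ of $H^-$. The disks $B_1,\dots,B_k$ are dual to a basis $x_1,\dots,x_k$ of $\pi_1(H^-)$. Each curve of $c_{2j-1}$ meets $B_j$ once and misses the other disks. For odd $j$, each curve of $c'_j$ meets $B_k$ once and misses the other disks.

Let $\Gamma$ be the union of the $c_j$ and $c'_j$ with $j$ odd, and orient $c'_1$. Each curve of $c'_j$ runs parallel to $c'_1$ along an arc that contains all its intersections with $B_k$ and with the unprimed curves of $\Gamma$. Orient it parallel to $c'_1$ there. Orient the unprimed curves so that they all cross $c'_1$ with the same sign. The two curves of $c_{2j-1}$ together separate $\Sigma$, so they are now homologous and cross $B_j$ in the same direction. Reversing all the unprimed curves if necessary, we can assume that $c_n$ and $c'_1$ cross $B_k$ in the same direction. With suitable signs for the $x_j$, every directed loop in $\Gamma$ then represents a positive word.

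All crossings of an unprimed curve with a primed curve in $\Gamma$ have the same sign. As in Penner's construction~\cite{penner}, there is therefore a sign $\eta$ such that twists of sign $\eta$ about unprimed curves, and twists of sign $-\eta$ about primed curves, take directed loops to directed loops. Each such twist inserts copies of the twisting curve wherever the loop crosses it. Give these signs to the tips on the left and to the bigons on $v_1$. The first curve of the chain is obtained from $c'_1$ by these twists, with the twists about $c_1,c_3,\dots,c_n$ applied last. So it is a positive cyclic word that contains $x_j^2$ for every $j$.

The Whitehead graph of this word has an edge from $x_i$ to $x_j^{-1}$ for each subword $x_ix_j$. In particular it joins $x_j$ to $x_j^{-1}$ for every $j$. Reading the word forward from any letter to the next $x_i$ shows that the graph stays connected when the vertex $x_i$ is removed. Reading backward shows the same for $x_i^{-1}$. By Whitehead's cut vertex lemma~\cite{stallings}, the word is not conjugate into a proper free factor. The curve is therefore disk-busting.

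Rotating the plane by $\pi$ about the center of the diagram induces an orientation preserving symmetry of the link, up to isotopy, that exchanges left and right. So the rotated sign conditions, on the tips on the right and the bigons on $v_n$, make the last curve of the chain disk-busting for $H^+$. These conditions are compatible with the mirror symmetry. Indeed, we can give all tips the same sign, and the mirror image of a bigon on $v_1$ or $v_n$ lies on neither of these edges.
\end{proof}

\section{Twists}
\label{twistsect}

For a curve $\gamma$ in $\Sigma$, let $d_\gamma(\cdot,\cdot)$ be the diameter of the union of the projections of two sets of curves to the annular complex of $\gamma$. We use the following standard facts~\cite{mm}.
\begin{itemize}
\item Two disjoint curves that cross $\gamma$ have $d_\gamma \leq 3$.
\item If $u$ crosses $\gamma$ then $d_\gamma(u,T_\gamma^N u)$ differs from $|N|$ by a bounded amount.
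\item The projection of a fixed finite set of curves has diameter bounded independently of $\gamma$.
\end{itemize}
We also need a theorem of Masur and Schleimer~\cite[Theorem 1.1]{ms}: if $\gamma$ is disk-busting for a handlebody, then the projection of the handlebody set to the annular complex of $\gamma$ has universally bounded diameter. Using large projections to control geodesics is a familiar method; compare~\cite{clm}, \cite{ijk} and~\cite{nonunique}.

We write $\approx$ for equality up to an error that depends only on $k$. Choose the signs as in Lemma~\ref{bustlem}. Take all $|N_R|$ large compared with these errors, and such that the values for two regions that are not mirror images differ by a factor of more than three.

Fix a finite set $\mu$ of curves, independent of the $N_R$, that contains every $a_q$ and a meridian of each handlebody of $M_0$. We also require, for each $q$, that every curve other than $a_q$ crosses some member of $\mu$ that is fixed by $T_{a_q}$. Let $\mu_q = w_q(\mu)$. These sets fill $\Sigma$, and $\gamma_q \in \mu_q$.

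\begin{Lem}
\label{twistlem}
The curves $\gamma_1,\dots,\gamma_p$ are distinct. For $q \leq q'$, we have $d_\gamma(\mu_q,\mu_{q'}) \approx |N_r|$ if $\gamma = \gamma_r$ with $q < r \leq q'$, and $d_\gamma(\mu_q,\mu_{q'}) \approx 0$ for every other $\gamma$.
\end{Lem}

\begin{proof}
If $\gamma \neq \gamma_r$ then $\mu_{r-1}$ and $\mu_r$ share a curve that crosses $\gamma$, so $d_\gamma(\mu_{r-1},\mu_r) \approx 0$. If $\gamma = \gamma_r$ then this distance is $\approx |N_r|$. By the triangle inequality, it remains only to prove distinctness.

Suppose $\gamma_q = \gamma_{q'}$ with $q' - q > 0$ minimal. If some $\gamma_r$ with $q < r < q'$ crosses this curve, then minimality gives $d_{\gamma_r}(\mu_q,\mu_{q'}) \approx |N_r|$. But $\mu_q$ and $\mu_{q'}$ share the curve $\gamma_q$, so this is impossible. Hence the intervening twists fix $\gamma_q$. It follows that $a_q = a_{q'}$ and that no intervening $a_r$ crosses $a_q$.

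By (b), no primed curve equals an unprimed one. So $a_q$ and $a_{q'}$ lie in different entries of the same kind, at least one of which is neither the first entry nor the last. The entry next to that one, in the direction of the other, lies between them and crosses $a_q$. This is a contradiction.
\end{proof}

If $\gamma$ is disk-busting for $H^-$ then the theorem of Masur and Schleimer gives $d_\gamma(\mathcal{H}^-,\mu_0) \approx 0$. If it is disk-busting for $H^+$ then $d_\gamma(\mathcal{H}^+,\mu_p) \approx 0$.

Let $\gamma_q$ and $\gamma_{q'}$ lie in consecutive entries of the chain, with $q < q'$, and suppose $\gamma_q$ is disk-busting for $H^-$. Lemma~\ref{twistlem} then gives
\begin{equation}
\label{fareqn}
d_{\gamma_q}(u,\gamma_{q'}) \approx |N_q| \qquad \text{for all } u \in \mathcal{H}^-.
\end{equation}
In particular $\gamma_{q'}$ is also disk-busting for $H^-$. By Lemma~\ref{bustlem} and induction from each end, every curve of the chain is disk-busting for both handlebodies. For any curve $\gamma$ that is disk-busting for both, we have
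\begin{equation}
\label{spectrumeqn}
d_\gamma(\mathcal{H}^-,\mathcal{H}^+) \approx \begin{cases} |N_q| & \text{if } \gamma = \gamma_q, \\ 0 & \text{if $\gamma$ is none of the } \gamma_q. \end{cases}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{examplelem}]
We first bound the distance. Let $u_0,\dots,u_d$ be a path in $C(\Sigma)$ from $\mathcal{H}^-$ to $\mathcal{H}^+$ with $d \leq 2k$. For each $\gamma$ in the chain, (\ref{spectrumeqn}) shows that some $u_j$ does not cross $\gamma$. Let $j(\gamma)$ be the least such index. Then $1 \leq j(\gamma) \leq d-1$.

If $\gamma'$ lies in the entry after that of $\gamma$, then $j(\gamma) \leq j(\gamma')$. Otherwise $u_0,\dots,u_{j(\gamma')},\gamma'$ would be a path of bounded length all of whose vertices cross $\gamma$, contradicting (\ref{fareqn}). By Lemma~\ref{filllem}, the index therefore increases strictly from each tip of the chain to the next. There are $n-1$ tips, so $n - 1 \leq d - 1$. This proves that $d(\Sigma) \geq n = 2k-1$.

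Now let $G$ be a finite group of orientation preserving elements of $Mod(M,\Sigma)$. It permutes the curves that are disk-busting for both handlebodies, and preserves the quantity in (\ref{spectrumeqn}). Let $\xi_1,\xi_2,\xi_3$ be the first three curves of the chain. They come from the entries $c'_1,c_2,c'_2$.

The curves $\xi_2$ and $\xi_3$ belong to the bigons of $v_2$ and $h_2$, each of which is its own mirror image. No other $\gamma_q$ has an exponent close to theirs in absolute value, so $G$ fixes both. The mirror image of the tip of $\xi_1$ is the tip on the left with curve $c_1$. That curve is disjoint from the meridian $c_2$, so it is not disk-busting. Hence $G$ fixes $\xi_1$ as well.

By Lemma~\ref{twistlem}, $d_{\xi_2}(\xi_1,\mathcal{H}^-) \approx 0$ while $d_{\xi_2}(\xi_1,\mathcal{H}^+)$ is large. So $G$ does not exchange the handlebodies. It therefore preserves the orientation of $\Sigma$ and commutes with the twists about $\xi_1$ and $\xi_2$. Let $w$ be the product of the twists that precede $\xi_1$. Then $\xi_1 = w(c'_1)$, and $\xi_3$ is obtained from $w(c'_2)$ by twisting about $\xi_1$ and $\xi_2$. Thus $G$ fixes $w(c'_2)$.

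By (a), $G$ now preserves a one-holed torus and a non-separating curve in it. Being finite, it acts on the homology of this torus by $\pm 1$. An element of $G$ is realized on $\Sigma$ by an isometry of some hyperbolic metric. If it acts by $+1$, this isometry is the identity on the one-holed torus, hence on all of $\Sigma$. So $G$ has order at most two. The action of a group of order four on $M$ was constructed in Section~\ref{zigzagsect}.
\end{proof}

\section{Proof of the Main Theorem}
\label{mainsect}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Suppose $d(\Sigma) \geq 3$, and let $\phi$ represent an element of the kernel of $i$. If $\phi$ preserves each handlebody, then it is trivial in $Mod(M,\Sigma)$ by Lemma~\ref{kernellem}.

Suppose $\phi$ exchanges the handlebodies. Then $\phi^2$ is trivial by the previous case. By Nielsen realization~\cite{kerckhoff}, we can isotope $\phi$ so that $\phi|_\Sigma$ is an involution. The map that equals $\phi$ on $H^+$ and $\phi^{-1}$ on $H^-$ is then a non-trivial involution of $M$. It agrees with $\phi$ on $\Sigma$, so it is isotopic to $\phi$ and hence to the identity. This contradicts Lemmas~\ref{hyplem} and~\ref{borellem}. Thus $i$ is injective, and $Mod(M,\Sigma)$ is finite by Lemma~\ref{hyplem}. This proves (1).

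If $d(\Sigma) \geq 2k$, then Lemma~\ref{uniquelem} shows that $\psi(\Sigma)$ is isotopic to $\Sigma$ for every diffeomorphism $\psi$ of $M$. So $i$ is surjective, and with (1) this proves (2).

For (3), take the splitting given by Lemma~\ref{examplelem}. It has distance at least three, so $i$ is injective. By Lemmas~\ref{hyplem} and~\ref{borellem}, the group of order four injects into $Mod(M)$. It cannot lie in the image of $i$, because its preimage would be a group of four orientation preserving elements. So $i$ is not surjective, and (2) forces $d(\Sigma) = 2k-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{twocoro}]
In the example of Theorem~\ref{mainthm}(3), let $\psi$ represent a class outside the image of $i$. Then $\psi(\Sigma)$ has the same genus and distance as $\Sigma$, but is not isotopic to it. The manifold is hyperbolic by Lemma~\ref{hyplem}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{complexcoro}]
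The two handlebody sets define a Heegaard splitting of distance at least three. Every automorphism of $C(\Sigma)$ comes from a homeomorphism of $\Sigma$~\cite{ivanov},~\cite{luo}, and one that preserves both sets extends over both handlebodies. The group in question is therefore a quotient of a subgroup of $Mod(M,\Sigma)$, which is finite by Theorem~\ref{mainthm}(1).
\end{proof}

\end{document}
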